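\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{known}{Theorem (Barbatis and Tertikas)}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Hardy constant of a sector cut by a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hardy constant of a planar domain $\Omega$ is the largest $c$ such that
\[
\int_\Omega|\nabla u|^2dx\geq c\int_\Omega\frac{u^2}{\dist(x,\partial\Omega)^2}\,dx,
\qquad u\in C^\infty_c(\Omega).
\]
Barbatis and Tertikas showed that a non-convex sector keeps its Hardy constant
when it is intersected with a bounded convex neighbourhood of its vertex,
provided that the two boundaries meet at angles which are not too large. We give
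a short proof, which consists in adding a one-dimensional inequality on rays to
one on circles. It requires no condition on the angles, and it also gives the
Hardy constant of every simple polygon with exactly one non-convex vertex.
\end{abstract}

\section{Introduction}

Hardy's classical inequality states that
\begin{equation}\label{hardy}
\int_0^\infty v'(t)^2dt\geq\frac14\int_0^\infty\frac{v(t)^2}{t^2}\,dt,
\qquad v\in C^\infty_c(0,\infty),
\end{equation}
and that $1/4$ cannot be increased. For a domain $\Omega\subset\R^2$ put
$d(x)=\dist(x,\partial\Omega)$. The Hardy constant of $\Omega$ is the largest
$c$ for which
\[
\int_\Omega|\nabla u|^2dx\geq c\int_\Omega\frac{u^2}{d^2}\,dx,
\qquad u\in C^\infty_c(\Omega).
\]
It equals $1/4$ for convex domains, and Ancona \cite{An} proved that it is at
least $1/16$ for simply connected ones. Its exact value is known for few
non-convex domains; see \cite{Av} and the survey \cite{Ba}.

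The basic non-convex example is the sector
\[
\Lambda_\beta=\{re^{i\theta}: r>0,\ 0<\theta<\beta\},\qquad \pi<\beta\leq2\pi .
\]
Davies \cite{Da2} reduced the computation of its Hardy constant $c_\beta$ to a
problem in the variable $\theta$. He found that $c_\beta=1/4$ up to a critical
angle $\beta_{cr}\approx1.546\pi$, after which $c_\beta$ decreases to
$c_{2\pi}\approx0.2054$. Explicit equations are due to Tidblom \cite{Ti} for
$\beta_{cr}$ and to Barbatis and Tertikas \cite{BT1} for $c_\beta$. The angle
$\beta_{cr}\in(\pi,2\pi)$ is determined by
\begin{equation}\label{bcr}
\tan\frac{\beta_{cr}-\pi}{4}=4\left(\frac{\Gamma(3/4)}{\Gamma(1/4)}\right)^2 ,
\end{equation}
and for $\beta\geq\beta_{cr}$ the constant $c_\beta$ is the root
$c\in(0,1/4]$ of
\begin{equation}\label{cb}
\sqrt c\,\tan\Big(\sqrt c\,\frac{\beta-\pi}{2}\Big)
=2\left(\frac{\Gamma\big(\frac{3+\sqrt{1-4c}}{4}\big)}
{\Gamma\big(\frac{1+\sqrt{1-4c}}{4}\big)}\right)^2 .
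\end{equation}
We take (\ref{bcr}) and (\ref{cb}), together with $c_\beta=1/4$ for
$\beta\leq\beta_{cr}$, as the definition of $c_\beta$.

It was shown in \cite{BT1} that $c_\beta$ is also the Hardy constant of every
quadrilateral with a non-convex angle $\beta$. The main theorem of the sequel
\cite[Theorem 1]{BT2} is the following.

\begin{known}
For $\beta\in(\pi,2\pi]$ there is an angle $\gamma_\beta\in(\pi/2,\pi)$ with the
following property. If $K$ is a bounded convex set with the origin in its
interior, and the two interior angles of $K\cap\Lambda_\beta$ at the points where
$\partial K$ meets $\partial\Lambda_\beta$ are at most $\gamma_\beta$, then
$K\cap\Lambda_\beta$ has Hardy constant $c_\beta$.
\end{known}

The proof in \cite{BT2} approximates $K$ by polygons, cuts the domain along an
equidistance curve made of segments and parabolic arcs, and uses a different
supersolution on each side. The angle condition serves to control the sign of
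the resulting integral over the curve, and this step rests on comparison
results for a singular Riccati equation.

Our aim is to give a simpler proof. It turns out that the angle condition and
the boundedness of $K$ can both be dropped, so that any $\gamma_\beta$ will do
in the statement above.

\begin{theorem}\label{thm1}
Let $\beta\in(\pi,2\pi]$ and let $K\subset\R^2$ be any open convex set containing
the origin. Then the Hardy constant of $K\cap\Lambda_\beta$ is $c_\beta$.
\end{theorem}

Only two properties of $K\cap\Lambda_\beta$ enter the argument, and we shall
prove the result in the following form.

\begin{theorem}\label{thm2}
Let $\beta\in(\pi,2\pi]$ and let $\Omega\subset\Lambda_\beta$ be an open set such
that
\begin{itemize}
\item[\rm(A)] $\Omega$ contains $\Lambda_\beta\cap\{|x|<r_0\}$ for some $r_0>0$;
\item[\rm(B)] $\Omega\cap S$ is convex for every open sector
$S\subset\Lambda_\beta$ with vertex at the origin and angle at most $\pi$.
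\end{itemize}
Then the Hardy constant of $\Omega$ is $c_\beta$.
\end{theorem}

We write $|\nabla u|^2=u_r^2+r^{-2}u_\theta^2$ and estimate the first term on
each ray from the origin and the second on each circle about it. An elementary
geometric inequality, Proposition \ref{prop}, shows that the two weights so
obtained add up to at least $d^{-2}$. The domain is neither subdivided nor
approximated.

Adding one-dimensional inequalities taken in different directions is the idea
behind Davies' mean distance inequality \cite[Section 5.3]{Da1}, where the
curves are straight lines. The one-dimensional tools below are known or
standard, and are credited where they appear. What we believe to be new is the
pairing of rays with circles through Proposition \ref{prop}.

Section \ref{sec:aux} contains the one-dimensional inequalities and Section
\ref{sec:proof} the proof of the theorems. Two further applications are given in
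Section \ref{sec:appl}. Apart from the sharpness of (\ref{hardy}), no result on
Hardy inequalities is assumed.

\section{Auxiliary results}\label{sec:aux}

Fix $\beta\in(\pi,2\pi]$. All functions are real-valued. We set
\[
s(t)=\sin\min\{t,\pi/2\},\quad t\geq0,\qquad
V(\theta)=\frac1{s(\min\{\theta,\beta-\theta\})^2},\quad 0<\theta<\beta ,
\]
so that $\dist(re^{i\theta},\partial\Lambda_\beta)^{-2}=r^{-2}V(\theta)$.

The first lemma concerns the sector alone and is due to \cite{Da2,BT1}. To keep
the paper self-contained we include a proof. In place of hypergeometric
functions it uses the classical fact that powers of the Poisson kernel are
eigenfunctions of the hyperbolic Laplacian.

\begin{lemma}\label{lem:sector}
The number $c_\beta$ is the largest constant $c$ such that
\[
\int_0^\beta v'^2d\theta\geq c\int_0^\beta Vv^2d\theta,
\qquad v\in C^\infty_c(0,\beta).
\]
\end{lemma}

\begin{proof}
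Let $c=c_\beta$ and $\alpha=(1+\sqrt{1-4c})/2$, so that $\alpha(1-\alpha)=c$. For
$t>0$ the function $P_t=x_2/((x_1+t)^2+x_2^2)$ is harmonic in $\{x_2>0\}$ and
$|\nabla P_t|=P_t/x_2$. Hence $-\Delta P_t^\alpha=c\,x_2^{-2}P_t^\alpha$. The
integral $\int_0^\infty P_t^\alpha\,t^{\alpha-1}dt$ solves the same equation and
is homogeneous of degree zero. Its value at $e^{i\theta}$,
\[
\psi(\theta)=\sin^\alpha\theta\int_0^\infty
\frac{t^{\alpha-1}\,dt}{(1+2t\cos\theta+t^2)^\alpha},
\]
therefore satisfies $-\psi''=cV\psi$ on $(0,\pi/2)$. Also $\psi=O(\theta^\alpha)$
as $\theta\to0$. The beta integral
$\int_0^\infty t^{2p-1}(1+t^2)^{-2p}dt=\Gamma(p)^2/(2\Gamma(2p))$ gives
\[
\psi\Big(\frac\pi2\Big)=\frac{\Gamma(\frac\alpha2)^2}{2\Gamma(\alpha)},\qquad
\psi'\Big(\frac\pi2\Big)=2\alpha\int_0^\infty\frac{t^\alpha\,dt}{(1+t^2)^{\alpha+1}}
=\frac{\Gamma(\frac{\alpha+1}2)^2}{\Gamma(\alpha)} ,
\]
so $\psi'/\psi$ at $\pi/2$ is the right-hand side of (\ref{cb}).

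Extend $\psi$ from $(0,\pi/2]$ to a positive continuous function on $(0,\beta)$
which is symmetric about $\beta/2$ and is a multiple of
$\cos(\sqrt c\,(\theta-\beta/2))$ on $[\pi/2,\beta-\pi/2]$. Then $f=\psi'/\psi$
satisfies $f'+f^2=-cV$ except at $\pi/2$ and $\beta-\pi/2$. At each of these
points $f$ drops by an amount $J$, equal to the right-hand side of (\ref{cb})
minus the left-hand side. For Lipschitz $v$ with compact support in $(0,\beta)$,
integration by parts yields
\begin{equation}\label{id}
\int_0^\beta(v'^2-cVv^2)\,d\theta=\int_0^\beta(v'-fv)^2d\theta
+J\Big[v\big(\tfrac\pi2\big)^2+v\big(\beta-\tfrac\pi2\big)^2\Big].
\end{equation}
We have $J=0$ if $\beta\geq\beta_{cr}$, and $J>0$ by (\ref{bcr}) if
$\beta<\beta_{cr}$. This proves the inequality.

If $c=1/4$, the constant is optimal because $V\geq\theta^{-2}$ and (\ref{hardy})
is sharp and scale invariant. If $c<1/4$, then $J=0$ and $\alpha>1/2$. Take
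$v=\eta\psi$, where $\eta$ vanishes within distance $\epsilon$ of the endpoints,
equals $1$ beyond distance $2\epsilon$, and is linear in between. The right-hand
side of (\ref{id}) is then $\int\eta'^2\psi^2=O(\epsilon^{2\alpha-1})$, which
tends to $0$, while $\int Vv^2$ stays away from $0$. Mollifying $v$ completes the
proof.
\end{proof}

The proof applies to any root of (\ref{cb}) in $(0,1/4]$, so there is at most
one. For $\beta\geq\beta_{cr}$ there is one, since $J>0$ for small $c$ and
$J\leq0$ for $c=1/4$.

The next two lemmas will be used on circles and on rays respectively.

\begin{lemma}\label{lem:circle}
If $I$ is an open interval of length at most $\beta$, then
\[
\int_Iv'^2d\theta\geq c_\beta\int_I\frac{v^2}{s(\dist(\theta,\partial I))^2}\,d\theta,
\qquad v\in C^\infty_c(I).
\]
\end{lemma}

\begin{proof}
We may take $I=(0,\lambda\beta)$ with $0<\lambda\leq1$. Lemma \ref{lem:sector},
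applied to $v(\lambda\,\cdot)$, gives the inequality with $\lambda s(t/\lambda)$
in place of $s(t)$. Since $s$ is concave and $s(0)=0$, we have
$\lambda s(t/\lambda)\leq s(t)$.
\end{proof}

\begin{lemma}\label{lem:ray}
If $0<R\leq\infty$, then
\[
\int_0^Rw'^2\,r\,dr\geq\frac14\int_0^R\Big(\frac1{(1-r/R)^2}-1\Big)\frac{w^2}{r}\,dr,
\qquad w\in C^\infty_c(0,R).
\]
\end{lemma}

\begin{proof}
For $R=\infty$ the right-hand side is zero. For $R<\infty$ we make the usual
computation with the square root of the distance to the boundary of a disc
(compare \cite{BFT}). Integrating the cross term by parts, we get
\[
0\leq\int_0^R\Big(w'+\frac{w}{2(R-r)}\Big)^2r\,dr
=\int_0^Rw'^2\,r\,dr-\frac14\int_0^R\frac{2R-r}{(R-r)^2}\,w^2dr .
\]
It remains to note that $r(2R-r)=R^2-(R-r)^2$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

Let $\Omega$ satisfy (A) and (B). Then for each $\theta\in(0,\beta)$ the set
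$\{r>0:re^{i\theta}\in\Omega\}$ is an interval $(0,R(\theta))$, where
$0<R(\theta)\leq\infty$. The function $R$ is lower semicontinuous because
$\Omega$ is open. Given $x=re^{i\theta}\in\Omega$, let $I$ be the component of
$\{\varphi\in(0,\beta):re^{i\varphi}\in\Omega\}$ that contains $\theta$, and
define
\[
\tau=\min\Big\{\dist(\theta,\partial I),\frac\pi2\Big\},\qquad
q=\frac r{R(\theta)}\in[0,1),\qquad W=\frac1{(1-q)^2}-1\geq0 .
\]
Lemma \ref{lem:circle} produces the weight $1/\sin^2\tau$ and Lemma
\ref{lem:ray} the weight $W$. The geometry of $\Omega$ enters through the
following estimate of their sum.

\begin{proposition}\label{prop}
At every point of $\Omega$,
\begin{equation}\label{key}
\frac{r^2}{d^2}\leq\frac1{\sin^2\tau}+W .
\end{equation}
\end{proposition}

\begin{proof}
By scaling we may assume that $r=1$. There is nothing to prove if
$d\geq\sin\tau$, so let $d<\sin\tau$. We must show that
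\begin{equation}\label{goal}
(d\cot\tau)^2+\Big(\frac d{1-q}\Big)^2\geq1 .
\end{equation}

Let $S\subset\Lambda_\beta$ be the sector of points whose polar angle differs
from $\theta$ by less than $\tau$. By (B) the open set $C=\Omega\cap S$ is
convex. It contains the segment $\{tx:0<t<R(\theta)\}$ and the arc
$\{e^{i\varphi}:|\varphi-\theta|<\tau\}$. Since
$\dist(x,\partial S)=\sin\tau>d$, we have $\dist(x,\partial C)=d$, so $C$ has a
supporting line at distance $d$ from $x$. After a rotation about the origin,
and a reflection if necessary,
\[
C\subset\{(y_1,y_2):y_2<h\},\qquad x=(\cos a,\sin a),\quad |a|\leq\frac\pi2,
\qquad d=h-\sin a .
\]

The segment lies below the line, so $t\sin a<h$ for $0<t<R(\theta)$. Hence
$h\geq0$ and $\sin a\leq qh$, and therefore
\begin{equation}\label{one}
\frac d{1-q}\geq h .
\end{equation}
This proves (\ref{goal}) when $h\geq1$. Otherwise write $h=\sin b$ with
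$0\leq b<\pi/2$, and note that $a<b$. The arc also lies below the line, so it
does not reach the point $(\cos b,\sin b)$. Thus $a\leq b-\tau$ and
\[
d\geq\sin b-\sin(b-\tau).
\]
If $b\leq\tau$, this gives $d\geq\sin b+\sin(\tau-b)\geq\sin\tau$, which we have
excluded. Hence $0<\tau<b<\pi/2$, and
\begin{equation}\label{two}
d\geq\sin b-\frac{\sin(b-\tau)}{\cos\tau}=\cos b\,\tan\tau .
\end{equation}
By (\ref{one}) and (\ref{two}), the left-hand side of (\ref{goal}) is at least
$\cos^2b+\sin^2b=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u\in C^\infty_c(\Omega)$. For fixed $r$, apply Lemma \ref{lem:circle} on each
component $I$ of $\{\theta\in(0,\beta):re^{i\theta}\in\Omega\}$ and use
(\ref{key}) to get
\[
\int_Iu_\theta^2\,d\theta\geq c_\beta\int_I\frac{u^2}{\sin^2\tau}\,d\theta
\geq c_\beta\int_I\Big(\frac{r^2}{d^2}-W\Big)u^2d\theta .
\]
Summing over the components and integrating against $dr/r$, we obtain
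\[
\int_\Omega\frac{u_\theta^2}{r^2}\,dx\geq c_\beta\int_\Omega\frac{u^2}{d^2}\,dx
-c_\beta\int_\Omega W\frac{u^2}{r^2}\,dx .
\]
Lemma \ref{lem:ray} with $R=R(\theta)$, integrated in $\theta$, gives
\[
\int_\Omega u_r^2\,dx\geq\frac14\int_\Omega W\frac{u^2}{r^2}\,dx .
\]
The sum of these two inequalities is
\[
\int_\Omega|\nabla u|^2dx\geq c_\beta\int_\Omega\frac{u^2}{d^2}\,dx
+\Big(\frac14-c_\beta\Big)\int_\Omega W\frac{u^2}{r^2}\,dx .
\]
Since $c_\beta\leq1/4$ and $W\geq0$, the Hardy constant of $\Omega$ is at least
$c_\beta$.

For the opposite bound we separate variables near the vertex, following
\cite{Da2}. Take non-zero $v\in C^\infty_c(0,\beta)$ and
$\chi\in C^\infty_c(-\infty,\log r_0)$. By (A), the function
$u=\chi(\log r)v(\theta)$ belongs to $C^\infty_c(\Omega)$. As
$d\leq\dist(\cdot,\partial\Lambda_\beta)$,
\[
\frac{\int_\Omega|\nabla u|^2dx}{\int_\Omega u^2d^{-2}dx}
\leq\frac{\int v'^2}{\int Vv^2}
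+\frac{\int\chi'^2}{\int\chi^2}\cdot\frac{\int v^2}{\int Vv^2} .
\]
On a half-line the quotient $\int\chi'^2/\int\chi^2$ can be made arbitrarily
small. By Lemma \ref{lem:sector} the first term on the right has infimum
$c_\beta$. Hence the Hardy constant of $\Omega$ is at most $c_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set $\Omega=K\cap\Lambda_\beta$ satisfies (A) because $K$ is a neighbourhood
of the origin. It satisfies (B) because $\Omega\cap S=K\cap S$ is the
intersection of two convex sets.
\end{proof}

\section{Other domains with one non-convex angle}\label{sec:appl}

A heart-shaped polygon need not have the form $K\cap\Lambda_\beta$, but Theorem
\ref{thm2} still applies to it. The next result contains the theorem of
\cite{BT1} on quadrilaterals. For simple polygons it also removes the angle
condition from \cite[Theorem 4]{BT2}.

\begin{corollary}
A simple polygon $\Omega$ with exactly one non-convex vertex, of angle
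$\beta\in(\pi,2\pi)$, has Hardy constant $c_\beta$.
\end{corollary}

\begin{proof}
Place $\Omega$ so that it coincides with $\Lambda_\beta$ near the origin $O$;
then (A) holds. The set $\overline\Omega$ is locally convex at every point other
than $O$, so a shortest path in $\overline\Omega$ is straight except possibly for
one corner at $O$. In particular, shortest paths starting at $O$ are segments,
which shows that $\Omega\subset\Lambda_\beta$.

Now let $S$ be as in (B) and let $x,y\in\overline\Omega\cap S$. The path
$[x,O]\cup[O,y]$ can be shortened near $O$ inside $\Omega\cap S$. The shortest
path from $x$ to $y$ is therefore the segment $[x,y]$. Thus
$\overline\Omega\cap S$ is convex, and so is its interior $\Omega\cap S$.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{thm2} also covers the unbounded domains of
\cite[Theorem 2(i)]{BT2}, which have one non-convex angle $\beta$ and one convex
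angle $\gamma\in(0,\pi)$:
\[
E_{\beta,\gamma}=\Lambda_\beta\setminus
\{re^{i\theta}:0<\theta<\pi-\gamma,\ r\sin(\theta+\gamma)\geq\sin\gamma\}.
\]
Condition (A) is clear. For $S=\{\theta_1<\theta<\theta_2\}$ as in (B), the set
$E_{\beta,\gamma}\cap S$ equals $S$ if $\theta_1\geq\pi-\gamma$. Otherwise it is
the intersection of $S$ with the half-plane $\{r\sin(\theta+\gamma)<\sin\gamma\}$.
Hence $E_{\beta,\gamma}$ has Hardy constant $c_\beta$. We have not considered the
domains with two non-convex angles or the mixed boundary conditions that are
also studied in \cite{BT2}.

\end{document}
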